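\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\e{\varepsilon}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cQ{{\mathcal Q}}
\def\ff{{\mathfrak f}}
\def\ad{\operatorname{ad}}

\begin{document}

\title{\bf On the nonlinear moment problem for rational functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

Let $P(z)$ be a non-constant rational function, $\omega$ a rational 1-form, and $\gamma$ a path from $a$ to $b$ avoiding their poles. The Abel equation
$$dy=y^2dP+y^3\omega \eqno(1)$$
has a center on $\gamma$ if $y(a)=y(b)$ for all its solutions with small $y(a)$. For $\omega=0$ this means that $P(a)=P(b)$. Our subject is the following problem: {\it to find the forms $\omega$ for which there exist formal series
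$$P_\e=P+\e P_1+\dots,\qquad \omega_\e=\e\omega+\e^2\omega_2+\dots$$
such that the equation
$$dy=y^2dP_\e+y^3\omega_\e \eqno(2)$$
has a center on $\gamma$ to all orders in $\e$.} Here $P_k,\omega_k$ are rational, of arbitrary degrees, with poles in some finite set disjoint from $\gamma$. We call such forms $\omega$ {\it unobstructed}. The case $P_\e=P$, $\omega_\e=\e\omega$ is the parametric center problem of M. Briskin, J.-P. Fran\c coise and Y. Yomdin \cite{bfy}.

To first order in $\e$ one obtains the moment problem
$$\int_\gamma P^i\omega=0,\qquad i\geq 0. \eqno(*)$$
Its solutions were originally expected to satisfy the composition condition: {\it there are rational functions $\tilde P,W$ and a rational form $\tilde\omega$ with}
$$P=\tilde P(W),\qquad \omega=W^*\tilde\omega,\qquad W(a)=W(b). \eqno(**)$$
For polynomials this is true if $a,b$ are not critical points of $P$ (C. Christopher \cite{c}) or if $P$ is indecomposable (F. Pakovich \cite{p1}). It is false in general \cite{p0}, and the general solution is a sum of solutions of type (**) with different $W$ (F. Pakovich and M. Muzychuk \cite{pm}). Even this description fails for Laurent polynomials \cite{ppz}, \cite{abc}. For arbitrary rational functions there is a criterion for (*) in terms of the monodromy group \cite{p2}, but no explicit description of the solutions.

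The nonlinear problem has mostly been approached through the linear one. In this way the parametric center problem was solved for real polynomials \cite{p3}, and the set of polynomial centers near $\omega=0$ was studied in \cite{bry}, \cite{bpy}, \cite{g2}. The lack of a good solution of (*) is named in \cite{bpy} as an obstacle to treating rational and trigonometric coefficients; for the latter see \cite{bpy2}, \cite{cgm}.

We show that the nonlinear problem can be solved without solving (*), and that its answer is the composition condition. The function $P$ is arbitrary. On $\omega$ we impose one restriction:
$$\mbox{\it the function }\ \omega/(P\,dP)\ \mbox{ \it vanishes at every pole of } P. \eqno(3)$$
In other words, where $P$ has a pole of order $k$, the form $\omega$ has a pole of order at most $2k$. The other poles of $\omega$ are unrestricted. For a polynomial $P$ and $\omega=dQ$ with polynomial $Q$, condition (3) reads $\deg Q<2\deg P$.

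\vskip 0.2cm
\noindent{\bf Theorem 1.} {\it Let $P$ be a non-constant complex rational function and let $a\neq b$. Then every unobstructed form satisfying $(3)$ satisfies the composition condition $(**)$.}
\vskip 0.2cm

Conversely, (**) gives a parametric center whenever the loop $W(\gamma)$ is contractible in the complement of the poles of $\tilde P$ and $\tilde\omega$. In the real case we obtain a criterion, which also covers closed paths. After the substitution $z=\tan(\theta/2)$ it applies to coefficients rational in $\cos\theta,\sin\theta$.

\vskip 0.2cm
\noindent{\bf Theorem 2.} {\it Let $P$ and $\omega$ be real and satisfy $(3)$, and let $\gamma$ be a real segment or the circle $\R\P^1$. The following conditions are equivalent:

{\rm (i)} $\omega$ is unobstructed;

{\rm (ii)} the equation $dy=y^2dP+\e y^3\omega$ has a center on $\gamma$ for every $\e$;

{\rm (iii)} along $\gamma$ one has $P=\hat P(w)$, $\omega=\hat q(w)dw$, where $\hat P,\hat q,w$ are real analytic and $w$ takes equal values at the ends of $\gamma$.}
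\vskip 0.2cm

For example, $P=\cos3\theta$ and $\omega=d\sin\theta$ satisfy (*) on $[0,2\pi]$, but no choice of higher terms in (2) produces a center.

These theorems concern the first term of a family of centers. For trigonometric polynomials, the case which arises in the Poincar\'e center problem, we describe the nearby centers themselves.

\vskip 0.2cm
\noindent{\bf Theorem 3.} {\it Let $p_0=\sum_{|k|\leq m}c_ke^{ik\theta}$, where $m\geq1$ and $c_mc_{-m}\neq0$. In the space of pairs $(p,q)$ of complex trigonometric polynomials with $\deg p\leq m$, $\deg q<2m$, the point $(p_0,0)$ has a neighborhood in which the equation $y'=py^2+qy^3$ has a center on $[0,2\pi]$ if and only if
$$p=(\tilde P(W))',\qquad q=(\tilde Q(W))'$$
for some polynomials $\tilde P,\tilde Q$ and some trigonometric polynomial $W$.}
\vskip 0.2cm

We do not know whether restriction (3) can be removed. Nor do we claim anything about centers far from $\omega=0$; a polynomial center with $\deg Q=2\deg P$ which violates (**) is given in \cite{ggs}.

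The proofs use the orbit of $\gamma$ under the monodromy in the fundamental group rather than in homology. This point of view is taken from \cite{g1}, and the resulting brackets of vector fields appear in \cite{mnop}. Our main observation is that iterated Dehn twists define flows on tuples of vector fields, and that a linear relation preserved by these flows splits into shorter relations. The splitting then forces two branches of $\omega/dP$ to coincide.

\section{Proofs.}

\subsection{Collisions and stable relations.}

Let $\deg P=n$. Fix a finite set $\Sigma\subset\C\P^1$ containing the poles of $P$, and a finite set $\Delta$ containing $P(\Sigma)$ and the critical values of $P$. Let $z_i(h)$, $i\in\Omega=\{1,\dots,n\}$, be the branches of $P^{-1}$ near a large positive number $h_0$. Put $I=\Omega\sqcup\Sigma$ and $z_i=i$ for $i\in\Sigma$. The monodromy group $G$ of $P$ acts on $I$, trivially on $\Sigma$. Let $\ff$ be the free Lie algebra with generators $X_i$, $i\in I$.

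A {\it collision} over $c\in\Delta$ is a path from $h_0$ to $c$ which meets $\Delta$ only at its end. It determines a local monodromy $\sigma\in G$. For $\zeta\in P^{-1}(c)$ let $\Omega_\zeta$ be the set of branches tending to $\zeta$. This is a cycle of $\sigma$, and we denote its length by $d_\zeta$. Put $I_\zeta=\Omega_\zeta\cup(\{\zeta\}\cap\Sigma)$ and
$$E_\zeta=\frac1{d_\zeta}\sum_{i\in I_\zeta}X_i .$$
To the collision we attach the derivation $D$ of $\ff$ given by
$$DX_i=[E_\zeta,X_i]\ \mbox{ for } i\in I_\zeta,\qquad DX_i=0\ \mbox{ for the remaining } i.$$
There are finitely many such data, and $G$ permutes transitively those lying over a given $c$.

Let $\nu=(\nu_i)_{i\in I}$ be a tuple in a Lie algebra over a field $K$ of characteristic zero. A linear form $\ell=\sum\ell_iX_i$, $\ell_i\in K$, is a {\it stable relation} for $\nu$ if
$$(D_1\cdots D_k\ell)(\nu)=0$$
for all $k\geq0$ and all derivations $D_1,\dots,D_k$ attached to collisions. Let $\cC$ be the space of stable relations. Let $\cC_0\subset\cC$ consist of those which are supported on $\Omega$ and have rational coefficients with sum zero. Suppose that $\cC$ is $G$-invariant and that $\ell\in\cC$ has rational coefficients. Subtracting from $\ell$ its average over $G$, we get an element $\ell^0\in\cC_0$. It vanishes only if the coefficients of $\ell$ are constant on $\Omega$.

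Denote by $L_K$ the Lie algebra $x^2K[[x]]\partial_x$. Call $P$ {\it cyclic} if it has at most two critical values, that is, if $P=\mu_1\circ z^n\circ\mu_2$ with M\"obius maps $\mu_1,\mu_2$. All three theorems rest on the following statement, proved in sections 2.3 and 2.4.

\vskip 0.2cm
\noindent{\bf Proposition.} {\it Let $\nu\in L_K^I$. If $\cC$ is $G$-invariant and $\cC_0\neq0$, then either $P$ is cyclic or $X_i-X_j\in\cC_0$ for some distinct $i,j\in\Omega$.}

\subsection{Lemma about the holonomy.}

Suppose that (2) has a center on $\gamma$. The coefficient of $y^2$ in the return map gives $P_\e(a)=P_\e(b)$. Let $\Sigma$ be the set of poles of all the coefficients of (2), and include $P(a)$ in $\Delta$ if $a\neq b$. Choose a base point $z_0$ with $P(z_0)\notin\Delta$. If $\gamma$ is closed, we move its initial point so that $z_0=a$. Put
$$B=\C\P^1\setminus(\Delta\cup\{P(z_0)\}),\qquad Z=\C\P^1\setminus(\Sigma\cup P^{-1}(h_0)).$$
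The group $F=\pi_1(Z,z_0)$ has standard generators $g_i$, $i\in I$, with product one. We write homology classes in $Z$ as linear forms in the $X_i$, modulo $\sum X_i$.

The substitution $v=P_\e+1/y$ transforms (2) into
$$dv=\frac{\omega_\e}{P_\e-v}. \eqno(4)$$
Along any path $\delta$ in $Z$ this equation has a unique solution, formal in $\e$, with initial value $h$ close to $h_0$. Its terminal value is $h+O(\e)$. Let $\rho(\delta)$ be the operator substituting this value for $h$. It depends only on the homotopy class of $\delta$, and $\rho(\delta\delta')=\rho(\delta)\rho(\delta')$. It is the exponential of a series $\sum_{k\geq1}\e^k\varphi_k(h)\partial_h$ with holomorphic coefficients. In particular,
$$\rho(g_i)=\exp\bigl(2\pi\sqrt{-1}\,\e\nu_i+O(\e^2)\bigr),\qquad
\nu_i=\Bigl(\mathop{\rm Res}_{z=z_i}\frac{\omega}{P-h}\Bigr)\partial_h, \eqno(5)$$
and $\sum\nu_i=0$.

The coefficients of $\rho(\delta)$ are iterated integrals of forms rational in $z,h$. Hence they continue analytically along any loop $\beta$ in $B$. The result is $\rho(\beta(\delta))$, where $\beta(\delta)$ is obtained by deforming $\delta$, with fixed ends, so as to avoid the moving points $z_i(h)$. Thus $N=\ker(\rho|_F)$ is invariant under all $\beta$. The center condition gives $\rho(\gamma)=1$. Therefore the loop $\beta(\gamma)\gamma^{-1}$, joined to $z_0$, belongs to $N$.

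We also recall the local form of the monodromy. Fix a collision over $c$ and a common multiple $e$ of the $d_\zeta$, and let $\beta_c$ be the corresponding loop winding $e$ times around $c$. The points $z_i$, $i\in\Omega_\zeta$, then make $e/d_\zeta$ turns around $\zeta$. So $\beta_c$ acts as the product of the $(e/d_\zeta)$-th powers of the Dehn twists along the boundaries of disjoint disks, which enclose the sets $I_\zeta$ and do not contain $z_0$. Counting intersections with these boundaries, we find that
$$\beta_c(g_i)=w_ig_iw_i^{-1}, \eqno(6)$$
where, up to a common sign, the class of $w_i$ is $eE_\zeta$ for $i\in I_\zeta$ and zero for the remaining $i$. In the same way, if $a\neq b$ and $c=P(a)$, the class of $\beta_c(\gamma)\gamma^{-1}$ is $\pm e(E_b-E_a)$.

\begin{lem}
The homology class of every element of $N$ is a stable relation for the tuple $(5)$.
\end{lem}

\noindent{\it Proof.} Let $F_k$ be the lower central series of the free group $F$. The associated graded Lie algebra over $\Q$ is $\ff/(\sum X_i)$, and every $D$ annihilates $\sum X_i$. If $g\in F_k$ has class $r$ in $F_k/F_{k+1}$, then by (5)
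$$\rho(g)=1+(2\pi\sqrt{-1}\,\e)^kr(\nu)+O(\e^{k+1}).$$
Hence $r(\nu)=0$ if $g\in N$. In that case $\beta_c(g)g^{-1}$ lies in $N\cap F_{k+1}$, and by (6) its class is $\pm eDr$. The lemma follows by induction. \qed

\subsection{Lemmata about formal vector fields.}

We use two properties of $L_K$. The centralizer of $E\neq0$ is $KE$. The order in $x$ of a non-zero bracket exceeds the orders of both its arguments. The next lemma is an algebraic form of Abel's method of elimination in functional equations.

\begin{lem}
Let $A_1,\dots,A_r\in L_K$ be distinct, and let $O_j(\tau)\in L_K[\tau]$. If
$$\sum_{j=1}^r\exp(\tau\ad A_j)\,O_j(\tau)=0,$$
then $[A_j,O_j(\tau)]=0$ for every $j$.
\end{lem}

\noindent{\it Proof.} Identify vector fields with their coefficients. Then $\ad A_j$ becomes the element $L_j=A_j\partial_x-A_j'$ of the ring $\cA=K((x))[\partial_x]$. This ring acts on $M=K((x))[[\tau]]$, and the action commutes with $\tau$ and with $T=\partial_\tau$. Let $\cQ$ be the skew field of fractions of the Ore domain $\cA$. The kernel of $M\to\cQ\otimes_{\cA}M$ consists of the torsion elements, that is, those annihilated by a non-zero operator.

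Write $O_j=\sum_k\tau^kO_{jk}$, $U_{jk}=\exp(\tau L_j)O_{jk}$, and $U_j=\sum_k\tau^kU_{jk}$. If $A_j=0$, then $U_j$ is a polynomial in $\tau$ and so is torsion. If $A_j\neq0$, let $M_j\subset\cQ\otimes M$ be the $\cQ$-span of the elements $\tau^lU_{jk}$, $l\leq k$. Since $TU_{jk}=L_jU_{jk}$, this is a $\cQ[T]$-module of finite length. Each of its composition factors is a line $\cQ u$ with $Tu=L_ju$. Two such lines, with indices $j$ and $j'$, are isomorphic only if $L_j$ and $L_{j'}$ are conjugate in $\cQ$. The principal symbol is a homomorphism from $\cQ^*$ to a commutative group, so this forces $A_j=A_{j'}$. Hence the sum of the $M_j$ is direct, and every $U_j$ is torsion. Applying powers of $T-L_j$, we see by descending induction on $k$ that every $U_{jk}$ is torsion.

Thus, for fixed $j,k$, the elements $L_j^sO_{jk}$, $s\geq0$, satisfy one linear differential equation and span a finite-dimensional space over $K$. Their orders increase, so they vanish for large $s$. If $A_j\neq0$ and $O_{jk}\neq0$, the last non-zero one is proportional to $A_j$. It cannot have $s\geq1$, since its order would then exceed that of $A_j$. \qed

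\vskip 0.2cm
Assume now that $\nu\in L_K^I$ and that $\cC$ is $G$-invariant. For a given collision call $\zeta,\zeta'$ equivalent if $E_\zeta-E_{\zeta'}\in\cC$. The union of the $\Omega_\zeta$ over an equivalence class will be called a {\it cell}. The cells of a collision form a partition of $\Omega$.

\begin{lem}
Suppose that $\ell\in\cC_0$ has zero sum of coefficients on every cycle of $\sigma$. Then its restriction $\ell_S$ to each cell $S$ of the collision belongs to $\cC_0$.
\end{lem}

\noindent{\it Proof.} Every collision defines a flow $\Phi_\tau$, $\tau\in K$, on $L_K^I$:
$$(\Phi_\tau\xi)_i=\exp(\tau\ad E_\zeta(\xi))\,\xi_i,\qquad i\in I_\zeta,$$
the other components being fixed. It preserves the $E_\zeta(\xi)$, and $r(\Phi_\tau\xi)=(e^{\tau D}r)(\xi)$ for $r\in\ff$. Let $\cO$ be the orbit of $\nu$ under the group generated by all these flows. Then $\cC$ is the space of linear forms vanishing on $\cO$. The Taylor coefficients of $\Phi^{(k)}_{\tau_k}\cdots\Phi^{(1)}_{\tau_1}\nu$ are polynomials in $\tau_1,\dots,\tau_k$, and any finite subset of $\cO$ lies in one such family. Hence $\cO$ is irreducible: a product of polynomial functions which do not vanish identically on $\cO$ does not vanish identically either.

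For each cell $S$ let $E_S$ be one of the corresponding forms $E_\zeta$. For $\xi\in\cO$ we have
$$0=\ell(\Phi_\tau\xi)=\sum_S\exp(\tau\ad E_S(\xi))\,\ell_S(\xi).$$
For generic $\xi$ the $E_S(\xi)$ are distinct. By lemma 2 and irreducibility, $[E_S,\ell_S]$ vanishes on $\cO$.

Suppose that $E_S\notin\cC$. Take $\xi\in\cO$ with $E_S(\xi)\neq0$, so that $\ell_S(\xi)=\lambda E_S(\xi)$ with $\lambda\in K$. We claim that this equality, with the same $\lambda$, persists along the flow $\Phi'_\tau$ of any collision. Collecting the indices on which $\Phi'_\tau$ acts by the same exponential, write
$$E_S(\Phi'_\tau\xi)=\sum_j\exp(\tau\ad A_j)V_j,\qquad
\ell_S(\Phi'_\tau\xi)=\sum_j\exp(\tau\ad A_j)O_j$$
with distinct $A_j$. These two fields commute, so the ratio of the second to the first is a quotient $\lambda_1(\tau)/\lambda_2(\tau)$ of polynomials. By lemma 2 the field $\lambda_2O_j-\lambda_1V_j$ commutes with $A_j$. If the ratio were non-constant, then $O_j$ and $V_j$ would commute with $A_j$ for all $j$. Both sums would then be independent of $\tau$, a contradiction. This proves the claim.

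Applying the claim successively with generic times, we conclude that $\ell_S-\lambda E_S$ vanishes on $\cO$, and so lies in $\cC$. Its average over the powers of $\sigma$ is $-\lambda E_S$. Hence $\lambda=0$ and $\ell_S\in\cC_0$. At most one cell has $E_S\in\cC$, and for it the assertion follows from $\ell=\sum\ell_S$. \qed

\subsection{Proof of the proposition.}

We need one consequence of the fact that $P$ is defined on a curve of genus zero.

\begin{lem}
Let $U\neq0$ be a faithful real representation of the monodromy group of a rational function. Assume that $U$ is a quotient of the zero-sum part of the permutation representation. If the local monodromies at two distinct points have no non-zero fixed vectors in $U$, then the function has no other critical values.
\end{lem}

\noindent{\it Proof.} We use Scott's inequality \cite{s}: if $\sigma_1,\dots,\sigma_r$ generate a finite group and $\sigma_1\cdots\sigma_r=1$, then $\sum_j{\rm codim}\,U^{\sigma_j}\geq2\dim U$ for every representation $U$ in characteristic zero without invariant vectors. For the whole zero-sum part equality holds by the Riemann--Hurwitz formula. So it holds for each direct summand. In our case two terms exhaust the sum, and the remaining $\sigma_j$ act trivially on $U$. \qed

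\vskip 0.2cm
Suppose now that $P$ is not cyclic and that $\cC_0$ contains no $X_i-X_j$ with $i\neq j$. We must show that $\cC_0=0$. Give $\R^\Omega$ the standard inner product. Let $V$ be the orthogonal complement of $\cC_0$ and $(1,\dots,1)$, and let $v_i$ be the projection of the $i$-th basis vector to $V$. The vectors $v_i$ are distinct, have equal lengths and sum to zero, and $G$ permutes them isometrically.

Call $U\subset\Omega$ {\it homogeneous} if, for each $j\notin U$, the product $(v_j,v_i)$ does not depend on $i\in U$. Such sets are familiar from the modular decomposition of graphs \cite{ga}, from which the argument leading to (7) below is borrowed. The union of two intersecting homogeneous sets is homogeneous.

Every cell $S$ is homogeneous. Indeed, $(E_\zeta-E_{\zeta'})^0\in\cC_0$ for equivalent $\zeta,\zeta'$, so all cycles of $\sigma$ in $S$ have the same barycenter $b_S\in V$. Let $\sigma_S$ be the permutation equal to $\sigma$ on $S$ and to the identity elsewhere. For $\ell\in\cC_0$ we have $\sigma_S\ell-\ell=(\sigma\ell-\ell)_S\in\cC_0$ by lemma 3. So $\sigma_S$ also permutes the $v_i$ isometrically. Hence $(v_j,v_i)=(v_j,b_S)$ for $i\in S$, $j\notin S$.

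If $\Omega$ itself is a cell, then $b_\Omega=0$ and $V^\sigma=0$. By lemma 4 this happens over at most one point of $\Delta$. The local monodromies over the other points generate $G$. Therefore, for any non-empty $U\subsetneq\Omega$, some cell $S\neq\Omega$ meets both $U$ and its complement. Take $U$ maximal among the proper homogeneous subsets. Then $U\cup S=\Omega$. Choose $k\in U\setminus S$. For $i\in U$, $j\notin U$ we have $(v_j,v_i)=(v_j,v_k)$, and the latter does not depend on $j\in S$. Thus there is a number $\alpha$ with
$$(v_i,v_j)=\alpha\qquad (i\in U,\ j\notin U). \eqno(7)$$
Join distinct $i,j\in\Omega$ by an edge if $(v_i,v_j)\neq\alpha$. This graph is $G$-invariant and disconnected, so its components form a system of at least two blocks for $G$.

Suppose that the blocks are not points. They define a decomposition $P=R_1\circ R_2$ with $\deg R_1,\deg R_2\geq2$. Fix a block $J$ and let $V_J$ be spanned by the $v_i-v_{i'}$, $i,i'\in J$. This is a faithful representation of the monodromy group of $R_2$, and it is orthogonal to all $v_j$, $j\notin J$.

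Let $w$ be a critical point of $R_1$, of multiplicity $d\geq2$. Choose a collision in which the branch of $R_1^{-1}$ corresponding to $J$ tends to $w$. Then $\sigma$ moves $J$ in a cycle of $d$ blocks, and $\sigma^d|_J$ is the local monodromy of $R_2$ at $w$. Let $S$ be the cell containing some $i\in J$; then $\sigma i\in S\setminus J$. For $j\in J\setminus S$ and $i'\in J\cap S$ we get $(v_j,v_{i'})=(v_j,v_{\sigma i})=\alpha$. As $J$ is connected, $J\subset S$. If $u\in V_J$ is fixed by $\sigma^d$, then $(u,v_{i'})=d\,(u,b_S)$ for all $i'\in J$. So $u$ is orthogonal to $V_J$, that is, $u=0$.

The function $R_1$ has at least two critical points. By lemma 4 it has exactly two, and $R_2$ has no critical values outside them. Then $P$ is cyclic, contrary to our assumption.

So the blocks are points, and $(v_i,v_j)=\alpha<|v_1|^2$ for all $i\neq j$. For $\ell\in\cC_0$ this gives
$$0=\Bigl|\sum\ell_iv_i\Bigr|^2=(|v_1|^2-\alpha)\sum\ell_i^2 .$$
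Hence $\cC_0=0$. \qed

\subsection{Proof of theorem 1.}

Put $f=\omega/dP$. As in \cite{c} and \cite{p1}, we use the L\"uroth theorem to write $\C(P,f)=\C(W)$. Then $P=\tilde P(W)$, $f=\tilde f(W)$, and $\omega=W^*\tilde\omega$ with $\tilde\omega=\tilde f\,d\tilde P$. Let $\tilde\Sigma$ be the set of poles of $\tilde P$ and $\tilde\omega$, so that $W^{-1}(\tilde\Sigma)\subset\Sigma$. Mark by a tilde the objects of section 2.1 built from $\tilde P,\tilde\Sigma,\Delta$, and define $\tilde\nu$ by the residue formula in (5).

For $i\in\tilde\Omega$ we have $\tilde\nu_i=\tilde f(\tilde z_i(h))\partial_h$. These fields are pairwise distinct, because $\tilde P$ and $\tilde f$ generate the field of rational functions. By (3) their coefficients are $o(h)$ at infinity. For $i\in\tilde\Sigma$ the coefficient of $\tilde\nu_i$ is a rational function bounded at infinity. This is clear if $\tilde P(i)\neq\infty$; at a pole of $\tilde P$ it follows from the regularity of $\tilde\omega/\tilde P^k$, $k\geq2$. Thus all $\tilde\nu_i$ lie in $L_\C$, with $x=h^{-1/e}$ for a suitable $e$. Analytic continuation in $h$ shows that $\tilde\cC$ is invariant under $\tilde G$. The proposition therefore gives:
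$$\tilde\cC_0\mbox{ \it contains no }\tilde X_i-\tilde X_j,\ i\neq j,\mbox{ \it and }\tilde\cC_0=0\mbox{ \it unless }\tilde P\mbox{ \it is cyclic.} \eqno(8)$$

The higher terms of (2) need not descend through $W$, but stable relations do. Define a homomorphism $W_*:\ff\to\tilde\ff$ as follows. If $i\in\Omega$ or $i\in W^{-1}(\tilde\Sigma)$, then $W_*X_i$ is the generator corresponding to $W(z_i)$, multiplied by the multiplicity of $W$ at $z_i$. Otherwise $W_*X_i=0$. On linear forms this is the map induced by $W$ in homology. One has $r(\nu)=(W_*r)(\tilde\nu)$ for $r\in\ff$. Moreover, $W_*E_\zeta=\tilde E_{W(\zeta)}$ for every collision, whence $W_*D=\tilde DW_*$. Consequently $W_*\cC\subset\tilde\cC$. So far we have not used that $a\neq b$.

By lemma 1, $E_b-E_a\in\cC$. Hence $\ell=\tilde E_{W(b)}-\tilde E_{W(a)}\in\tilde\cC$. Suppose that $W(a)\neq W(b)$. Then $\ell^0\neq0$, and $\tilde P$ is cyclic by (8). A fiber of a cyclic function which contains two distinct points contains no critical point. So $\ell^0$ has the form $\tilde X_i-\tilde X_j$, which contradicts (8). \qed

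\subsection{Proof of theorem 2.}

Under (iii) the small solutions of the equation in (ii) are functions of $w$, which gives (ii). Clearly (ii) implies (i).

Assume (i). By the L\"uroth theorem over $\R$, the function $W$ of section 2.5 can be chosen real. The path $W(\gamma)$ lies in $\R\P^1$, avoids $\tilde\Sigma$, and is closed, by theorem 1 if $a\neq b$. Let $k$ be the number of times it winds around $\R\P^1$. If $k=0$, we obtain (iii) by writing $W=\tan w$ along $\gamma$.

Suppose that $k\neq0$. Then $\tilde P$ has no poles on $\R\P^1$, and so it has poles in both half-planes. Let $\ell$ be the sum of the $\tilde X_i$, $i\in\tilde\Omega$, over the points $\tilde z_i(h_0)$ in the upper half-plane. Up to terms indexed by $\tilde\Sigma$, the homology class of $W(\gamma)$ is $k\ell$. Applying lemma 1 and $W_*$ to the loops $\beta(\gamma)\gamma^{-1}$, we get $g\ell-\ell\in\tilde\cC_0$ for all $g\in\tilde G$. By transitivity these forms are not all zero, so $\tilde P$ is cyclic.

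Since $\tilde P$ has at least two poles, they are simple and lie on a circle, and a generator $g$ of $\tilde G$ shifts the corresponding branches by one step. The poles in the upper half-plane are consecutive on this circle. Hence $g\ell-\ell=\tilde X_i-\tilde X_j$ with $i\neq j$, which contradicts (8). \qed

\subsection{Proof of theorem 3: the Fuchsian model.}

Only the necessity has to be proved. Put $z=e^{i\theta}$, let $\gamma$ be the unit circle, and let $\Sigma=\{0,\infty\}$. For a center the mean of $p$ is zero. So the equation has the form (1), where $P$ is a Laurent polynomial, which we take without constant term.

If $P$ has poles at both $0$ and $\infty$ and $P=\tilde P(W)$, then $\tilde P$ has one or two poles. Accordingly, after a M\"obius change of $W$,
$$W\mbox{ \it is a Laurent polynomial with two poles, or }W=z^k. \eqno(9)$$
Take $W$ with $\C(P,\omega/dP)=\C(W)$, and call the pair $P,\omega$ {\it primitive} if $\deg W=1$. In the first case of (9) we have $W(\C^*)=\C$. So $\tilde P$ and $\tilde\omega$ are polynomial, and the conclusion of the theorem holds. In the second case the pair $\tilde P,\tilde\omega$ is primitive. It still defines a center, because its return map is tangent to the identity and has a trivial $k$-th iterate.

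Suppose that the theorem is false, and take a sequence of counterexamples tending to $(p_0,0)$. We may assume that $k$ is constant, and replace $z^k$ by $z$ and $m$ by $m/k$. We obtain primitive centers tending to a pair $(P,0)$, where $P$ has poles of order $m$ at $0$ and $\infty$. The centers form an algebraic set, and the primitive pairs form a constructible one. So there is a holomorphic family of centers $(P_\e,\omega_\e)$, within the degree bounds of the theorem, which equals $(P,0)$ for $\e=0$ and is primitive for $\e\neq0$. We shall show that this is impossible. We keep the notation $\rho,B,F,N$ of section 2.2.

\vskip 0.2cm
{\it The holonomy at infinity.} The loop winding $m$ times around $h=\infty$ acts by Dehn twists along two curves isotopic to $\gamma$, and $\gamma\in N$. Hence the coefficients of $\rho(g_i)$ are single-valued functions of $x=h^{-1/m}$ for large $h$.

As $h\to\infty$, the roots of $P=h$ are asymptotic to the vertices of two regular $m$-gons with radii of order $|h|^{\pm1/m}$. So for $0\leq\arg h\leq2\pi m$ the loop $g_i$ can be represented by a bounded number of radial segments and circular arcs on which $|z|^{\pm m}=O(|h|)$ and $|P-h|\geq{\rm const}\,|h|$. On such a loop
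$$P_\e-P=O(|\e h|),\qquad \int|\omega_\e|=O(|h|^{2-1/m}).$$
Therefore (4) gives $v-h=O(|h|^{1-1/m})$, uniformly for $\e$ in a fixed small disk. It follows that $\log\rho(g_i)\in\e L_\C[[\e]]$. This algebra is contained in $L_K$, where $K=\C((\e))$.

\vskip 0.2cm
{\it The model.} Put $u=1/(z-z_0)$. Let $H$ be a new variable on the universal covering of $B$, with base point $H_0$ over $h_0$, and let $u_i(H)=u(z_i(H))$. The fundamental group of the complement of the points $u_i(H)$, based at $u=\infty$, is identified with $F$ by continuity. There is a unique tuple $\nu(H)$ in $\e L_\C[[\e]]$ with zero sum such that the system
$$dY=Y\sum_{i\in I}\nu_i(H)\frac{du}{u-u_i(H)} \eqno(10)$$
has monodromy $\rho$. Indeed, the logarithm of its monodromy along $g_i$ is $2\pi\sqrt{-1}\,\nu_i$ plus a series of brackets, so the $\nu_i$ are found order by order in $\e$. They are Lie series in the $\log\rho(g_j)$, with coefficients independent of $h$. From now on $\nu$ denotes this tuple.

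The monodromy of (10) does not depend on $H$, so the Schlesinger equations \cite{sch} hold:
$$d\nu_i=\sum_{j\neq i}[\nu_i,\nu_j]\,d\log(u_i-u_j).$$
The right side defines a logarithmic form on the Galois closure of $P$, with values in the derivations of $\ff/(\sum X_i)$. Its residues over $\Delta$ are non-zero multiples of the derivations $D$ of section 2.1, and each $D$ occurs. This is because distinct points of $I_\zeta$ approach each other with order $1/d_\zeta$ in the local parameter at $c$, while other differences have non-zero limits. Its residues over $P(z_0)$ are inner derivations.

A linear combination of logarithmic differentials of rational functions vanishes if its residues do. So our form equals $\sum T_k\vartheta_k$, where the $T_k$ are a basis of the span of the residues, and the $\vartheta_k$ are logarithmic forms with linearly independent periods. For $r\in\ff$ we obtain
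$$r(\nu(H))=\sum_{T}I_T(H)\,(Tr)(\nu(H_0)). \eqno(11)$$
Here $T$ runs over the words in the $T_k$, and $I_T$ is the corresponding iterated integral of the $\vartheta_k$. The sum is finite in each order in $\e$.

The ideal of $\ff$ generated by all $D_1\cdots D_k\ell$ is preserved by the $D$ and by inner derivations. Hence (11), applied with any initial point, shows that the space $\cC$ of stable relations over $K$ is the same for all the tuples $\nu(H)$.

This space is $G$-invariant. Indeed, continuation in $h$ along a loop $\beta$ replaces $\rho$ by $\rho\circ\beta$. By uniqueness it carries $\nu(H_0)$ to $\nu(H_1)$, for another point $H_1$ over $h_0$, with the indices permuted by the corresponding element of $G$. Stable relations survive the continuation, and every element of $G$ arises in this way.

\begin{lem}
Let $I_0$ be the set $I_\zeta$ with $\zeta=0$ for the collision over $\infty$ along the positive axis. Then $r=\sum_{i\in I_0}X_i$ belongs to $\cC$.
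\end{lem}

\noindent{\it Proof.} Let $H$ run along any loop with trivial image in $G$, and then to $+\infty$. By (11) the coefficients of $\nu(H)$ grow at most like powers of $\log H$. The points $z_i(H)$, $i\in\Omega$, tend to $0$ or $\infty$ like $H^{\mp1/m}$. So on the unit circle the form in (10) equals $r(\nu(H))\,dz/z$, up to terms whose coefficients decay like a power of $H$. The circle represents an element $\beta(\gamma)\in N$, and its monodromy is trivial. Hence $r(\nu(H))\to0$ coefficientwise on each of these sheets.

Suppose that the coefficient of some monomial $\e^kx^j$ in $(Tr)(\nu(H_0))$ is non-zero for some word $T$. For this monomial let $l$ be the greatest length of such a word. Apply to the corresponding coefficient of (11) the variation $(\beta_1-1)\cdots(\beta_l-1)$, where the $\beta_i$ have trivial image in $G$. It annihilates the iterated integrals of length less than $l$, and replaces those of length $l$ by products of periods. The periods of the $\vartheta_k$ are independent, so for suitable $\beta_i$ the result is a non-zero constant. But it is a linear combination of functions tending to zero, a contradiction. \qed

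\subsection{Proof of theorem 3: return to the equation.}

By lemma 5, $\cC_0$ contains the non-zero form $r^0$. The function $P$ has exactly two poles, so it is cyclic only if $\deg P=2$, and then $r^0=\pm(X_1-X_2)/2$. In view of the proposition, $X_i-X_j\in\cC$ for some $i\neq j$ in every case. The condition $X_i-X_j\in\cC$ is a $G$-invariant equivalence relation on $\Omega$. It defines a decomposition $P=\tilde P(W)$ with $\deg W\geq2$, such that $\nu_i$ depends only on $W(z_i)$. Normalize $W$ as in (9).

The form in (10) is then a pull-back under $W$. To see this, subtract from it the form $\sum\nu_i\,d\log(W-W(z_i))$, where one index $i$ is taken from each block. The difference is a constant multiple of $dz/z$, which is a pull-back if $W=z^k$. In the other case of (9), the number of elements of $I_0$ in each block equals the order of the pole of $W$ at $0$. So the residue of the difference at $0$ is $r(\nu)=0$. Thus on loops $\rho=\tilde\rho\circ W_*$ for a representation $\tilde\rho$, and this factorization persists under continuation in $h$.

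Take a critical point of $W$, of multiplicity $d\geq2$. Choose a local coordinate $s$ there such that $P=\psi(s)$, where $\psi(s)=c+s^e$ or $\psi(s)=s^{-e}$. Then $d$ divides $e$, and $W$ is invariant under the rotation $\kappa$ of $s$ through the angle $2\pi/d$. Continue $h$ so that the $e$ roots of $\psi=h$ lie in the coordinate disk. Let $\Gamma$ be a circle around $s=0$ which is smaller than the circle through the roots. Fix $s_1\in\Gamma$, let $\chi$ be the arc of $\Gamma$ from $s_1$ to $\kappa s_1$, and let $\delta$ be a simple loop at $s_1$ around one of the roots. With $\eta=\tilde\rho(W(\chi))$ we have
$$\rho(\chi)\rho(\kappa\delta)\rho(\chi)^{-1}=\eta\rho(\delta)\eta^{-1},\qquad \eta^d=\rho(\Gamma). \eqno(12)$$

Define $t=s+O(\e)$ by $\psi(t)=P_\e$. This is a series in $\e$ whose coefficients are holomorphic in the punctured disk. In the variable $t$ equation (4) becomes
$$dv=\frac{\hat\omega_\e}{\psi(t)-v},\qquad \hat\omega_\e=O(\e).$$
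The substitution carries formal solutions to formal solutions, so it changes the holonomy of all loops at $s_1$ by one conjugation. Hence (12) also holds for the new equation, with a conjugate of $\eta$. We keep the letters $\rho$ and $\eta$ for it.

We claim that $\hat\omega_\e$ is invariant under the rotation $\kappa$ of $t$. Let $\bar\omega_\e$ be its average over the powers of $\kappa$, and let $\bar\rho$ be the holonomy of the equation with $\bar\omega_\e$ in place of $\hat\omega_\e$. Suppose that $\hat\omega_\e-\bar\omega_\e=\e^k\varphi+\dots$ with $\varphi\neq0$. Then $\rho\equiv\bar\rho\bmod\e^k$. By symmetry,
$$\bar\rho(\kappa\delta)=\bar\rho(\delta),\qquad \bar\rho(\chi)^d=\bar\rho(\Gamma).$$
Taking logarithms, we get $\eta\equiv\bar\rho(\chi)\equiv\rho(\chi)\bmod\e^k$. Since $\rho(\delta)\equiv1\bmod\e$, it follows from (12) that $\rho(\kappa\delta)\equiv\rho(\delta)\bmod\e^{k+1}$. On the other hand,
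$$\rho(\delta)-\bar\rho(\delta)\equiv\e^k\Bigl(\int_\delta\frac{\varphi}{\psi-h}\Bigr)\partial_h\quad\bmod\e^{k+1},$$
and the same holds for $\kappa\delta$. So $\varphi/d\psi$ takes equal values at a root of $\psi=h$ and at its image under $\kappa$, for all $h$ in an open set. Thus $\varphi$ is $\kappa$-invariant. As its average is zero, $\varphi=0$. This contradiction proves the claim.

On a fixed annulus around $s=0$ the series $t$ converges for small $\e$. We have shown that $P_\e$ and $\omega_\e/dP_\e$ are both invariant there under the non-trivial map $t\mapsto\kappa t$. So they do not generate $\C(z)$. This contradicts the primitivity of the family and proves theorem 3. \qed

\end{document}
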